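\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\dH}{\delta_{\mathrm H}}

\title{The edge removal operation and the density of\\ $(d-2)$-simplicial $2$-simple $d$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define an operation that removes an edge with two simple endpoints from a $(d-2)$-simple $d$-polytope. It preserves $(d-2)$-simplicity, and all the $2$-faces it creates are triangles. We use it to prove that for every $d\geq 4$, the $(d-2)$-simplicial $2$-simple $d$-polytopes are dense in the space of convex bodies in $\R^d$, and so are their duals. In particular, $2$-simplicial $2$-simple $4$-polytopes approximate the unit ball, which answers a question of Novik and Zheng. The number of faces needed to approximate a polytope is linear in its number of flags, regardless of the precision. Consequently, every convex body of unit diameter in $\R^4$ is within distance $\epsilon$ of a $2$-simplicial $2$-simple polytope with $O(\epsilon^{-3/2})$ faces, and this order is optimal. Finally, we show that already the self-dual $2$-simplicial $2$-simple $4$-polytopes are dense.
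\end{abstract}

\section{Introduction}
What shapes can a $(d-i)$-simplicial $i$-simple $d$-polytope have? The aim of this paper is to settle this question for $i=2$ and $i=d-2$ in all dimensions.

A $d$-polytope is \emph{$k$-simplicial} if its $k$-faces are simplices, and it is \emph{$h$-simple} if its dual is $h$-simplicial. When $k+h>d$, only the simplex has both properties, so the extreme case is $k+h=d$. For $h=1$ this case consists of the simplicial polytopes, and for $k=1$ of the simple ones. Both classes are dense among convex bodies for a trivial reason: one can put the vertices, or the facet hyperplanes, in general position. When $k,h\geq 2$, this argument is unavailable. Many vertices must then share a facet and many facets must share a vertex, and these coincidences have to be arranged simultaneously.

For this reason, even finding examples has been difficult. The problem is raised in Gr\"unbaum's book \cite[pp.~169--170]{Gru}; see also \cite{Kalai}. Infinitely many $2$-simplicial $2$-simple $4$-polytopes were first obtained by Eppstein, Kuperberg, and Ziegler \cite{EKZ} from polytopes with edges tangent to a sphere. Paffenholz and Ziegler \cite{PZ} attached to every simplicial polytope a $(d-2)$-simplicial $2$-simple cellular sphere, and realized infinitely many of these spheres as polytopes in each dimension. Further families in dimension four are due to Paffenholz \cite{Paff} and to Paffenholz and Werner \cite{PW}. Novik and Zheng \cite{NZ} introduced a merging operation and used it to obtain exponentially many $(d-2)$-simplicial $2$-simple $d$-polytopes. All of these constructions start from special building blocks, and they do not allow one to prescribe the shape of the result. The following problem was left open.

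\begin{question}[{\cite[Question 6.3]{NZ}}]\label{q:ball}
Can the unit ball of $\R^4$ be approximated by $2$-simplicial $2$-simple $4$-polytopes?
\end{question}

\noindent The expectation that these polytopes are dense among all convex bodies in $\R^4$ is older. We recall it being credited to Walkup in \cite{Gru}, although we have not been able to check this attribution.

We answer Question \ref{q:ball} affirmatively, for every convex body and in every dimension. Our results are as follows.
\begin{enumerate}
\item For all $d\geq 4$, the $(d-2)$-simplicial $2$-simple $d$-polytopes are dense in the space of convex bodies in $\R^d$, and so are the $2$-simplicial $(d-2)$-simple ones. More precisely, every $d$-polytope $P$ is a limit of such polytopes whose number of faces is at most a constant times the number of flags of $P$; see Theorem \ref{thm:main}.
\item Such polytopes approximate the unit ball of $\R^d$ to within $\epsilon$ using $O(\epsilon^{-(d-1)/2})$ faces. For $d=4$, the same bound holds for every convex body of unit diameter. Up to a constant factor, unrestricted polytopes do no better for the ball; see Theorem \ref{thm:rate}.
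\item The self-dual $2$-simplicial $2$-simple $4$-polytopes are dense in the space of convex bodies in $\R^4$; see Theorem \ref{thm:selfdual}.
\end{enumerate}
Our method says nothing about $(d-i)$-simplicial $i$-simple $d$-polytopes with $3\leq i\leq d-3$.

The proof is guided by the construction of Paffenholz and Ziegler \cite[Sections 1--2]{PZ}. In dual form, it shrinks every $2$-face of a simple polytope $Q$ to a point. The outcome is always a $2$-simplicial $(d-2)$-simple sphere, but realizing it inside $Q$ requires solving a global system of incidence conditions. We also shrink every $2$-face to a point, but we use many additional hyperplanes, which can be chosen locally and are never overdetermined. This leaves some non-triangular $2$-faces, and our new operation turns all of them into triangles. The operation is built from cuts of a simple vertex through some of its neighbors. Such cuts are not new: they produce the demicube and the deep vertex truncations of \cite{PZ}, and they are dual to special cases of the pseudo-stacking of \cite{PW}.

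Section 2 fixes notation. Section 3 is a warm-up that treats the removal of a simple vertex. In Section 4, we define the edge removal operation and give a criterion under which repeated edge removals yield a $2$-simplicial polytope. Section 5 applies this criterion to prove the density theorem. Section 6 deals with the rate of approximation and with self-dual polytopes.

\section{Preliminaries}
Throughout, $d\geq 4$, and all $d$-polytopes lie in $\R^d$. We refer to \cite{Gru,Zie} for basic facts. We write $f_i(P)$ for the number of $i$-faces of $P$, and $\fl(P)$ for the number of \emph{flags}, that is, maximal chains of faces. A \emph{convex body} is a compact convex set with nonempty interior, and $\dH$ denotes the Hausdorff distance. If the origin is an interior point of $P$, then $P^*$ denotes the polar of $P$. Polarity is continuous on the convex bodies that contain the origin in their interior.

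A vertex $z$ of a $d$-polytope is \emph{simple} if it lies in exactly $d$ facets. In this case any $j$ edges at $z$ span a $j$-face, and the $j$-faces containing $z$ are obtained by omitting $j$ of these $d$ facets and intersecting the rest.

We call a $d$-polytope \emph{edge-simple} if it is $(d-2)$-simple, that is, if each edge lies in exactly $d-1$ facets. The faces containing a given edge then form a Boolean lattice of rank $d-1$. In particular, each $2$-face lies in exactly $d-2$ facets. Note that an edge with a simple endpoint always lies in exactly $d-1$ facets. We will construct $2$-simplicial edge-simple polytopes; their polars are $(d-2)$-simplicial and $2$-simple.

Let $H$ be a hyperplane that meets the interior of a $d$-polytope $X$, and let $H^-$ and $H^+$ be the two closed half-spaces it bounds. Points of $H^-\backslash H$ are \emph{beneath} $H$, and points of $H^+\backslash H$ are \emph{beyond} $H$. Passing from $X$ to $X'=X\cap H^-$ is called a \emph{cut}, and $X\cap H$ is the \emph{new facet}. The faces of $X'$ that are not contained in $H$ are the sets $G\cap H^-$, where $G$ is a face of $X$ with a vertex beneath $H$; such a face has the same dimension as $G$. The remaining faces of $X'$ are the faces of the new facet, and they have the form $G\cap H$ for faces $G$ of $X$. We say that the cut is \emph{clean} if $H$ contains no edge of $X$.

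\begin{lemma}\label{lem:clean}
A clean cut of an edge-simple polytope is edge-simple. If at most two vertices are beyond the hyperplane $H$ of a clean cut, then every facet has a vertex beneath $H$, and hence survives the cut.
\end{lemma}
\begin{proof}
Let $p$ be a point in the relative interior of an edge $e$ of $X'$. If $p$ is beneath $H$, then $X$ and $X'$ agree near $p$, so $e$ lies in $d-1$ facets. Otherwise $e\subset H$. Let $G$ be the face of $X$ whose relative interior contains $p$. Then $e=G\cap H$, and $G\not\subset H$ since the cut is clean. Thus $G$ is a $2$-face that crosses $H$. The facets of $X'$ containing $e$ are the new facet and those that come from the $d-2$ facets of $X$ containing $G$. This proves the first claim.

The graph of a facet is $3$-connected, so it has an edge that avoids two given vertices. Hence every facet has an edge in $H^-$. This edge is not contained in $H$, which proves the second claim.
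\end{proof}

\section{A warm-up: removing a simple vertex}
A simple vertex can be cut off through arbitrarily prescribed points on its edges.

\begin{lemma}\label{lem:corner}
Let $z$ be a simple vertex of a $d$-polytope $X$, let $e_1,\dots,e_d$ be the edges at $z$, and let $p_i\in e_i\backslash\{z\}$. Put $H=\aff(p_1,\dots,p_d)$, with $z$ beyond $H$. Then $X\cap H^+=\conv(z,p_1,\dots,p_d)$, and every vertex of $X$ other than $z$ and the $p_i$ is beneath $H$.

If no two of the $p_i$ lie on a common edge of $X$, then $H$ defines a clean cut whose new facet is a simplex. This cut removes the triangle $zp_ip_j$ from the $2$-face spanned by $e_i$ and $e_j$, leaving a polygon, and it does not change the $2$-faces that miss $z$.
\end{lemma}
\begin{proof}
The polytope $X$ lies in the simplicial cone with apex $z$ spanned by the $e_i$. The part of this cone in $H^+$ is the simplex $\conv(z,p_1,\dots,p_d)$, and this simplex is contained in $X$. A vertex of $X$ that lies in the simplex must be one of its vertices. This gives the first part.

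An edge of $X$ in $H$ would therefore join two of the $p_i$. Under our assumption there is no such edge, and each segment $p_ip_j$ passes through the relative interior of the $2$-face spanned by $e_i$ and $e_j$. The second part follows.
\end{proof}

We call this the \emph{corner cut at $z$ through $p_1,\dots,p_d$}. If $p_i$ is an interior point of $e_i$, then it becomes a simple vertex. If $p_i$ is the other endpoint of $e_i$, then this edge disappears. The next example is not needed later, but it shows on a small scale how our main argument ends.

\begin{example}
Let $W$ be the set of vertices of the cube $[0,1]^d$ whose coordinate sum is $0$ or $1$ modulo $4$. Mark the vertices outside $W$ and the midpoints of the edges with both ends in $W$. Every edge at a vertex of $W$ then carries exactly one marked point. The coordinate sums on a square face are $k,k+1,k+1,k+2$, so either one or three of its vertices are in $W$. In both cases the square contains exactly three marked points.

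Now perform corner cuts at the vertices of $W$, one at a time, through the marked points. All these cuts are clean. Each square is reduced to the triangle on its marked points, and all new facets are simplices. The resulting polytope is $2$-simplicial and edge-simple.
\end{example}

Corner cuts of this kind leave a point on every edge between two removed vertices. Hence they cannot reduce a polygon with more than six sides to a triangle. We need an operation that removes an entire edge.

\section{The edge removal operation}
\subsection{The definition and basic properties}
Let $X$ be an edge-simple $d$-polytope, and let $zz'$ be an edge of $X$ with simple endpoints. Let $C_1,\dots,C_{d-1}$ be the $2$-faces that contain $zz'$. Denote by $e_i$ and $e'_i$ the edges of $C_i$, other than $zz'$, that contain $z$ and $z'$, respectively. For $i\neq j$, let $A_{ij}$ be the $2$-face spanned by $e_i$ and $e_j$, and let $A'_{ij}$ be the $2$-face spanned by $e'_i$ and $e'_j$. The faces $C_i$, $A_{ij}$, and $A'_{ij}$ are all the $2$-faces that meet $zz'$.

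\begin{definition}
A choice of \emph{anchors} for $zz'$ consists of points $a_i\in e_i\backslash\{z\}$ and $a'_i\in e'_i\backslash\{z'\}$ for $1\leq i\leq d-1$. The segments $a_ia'_i$, $a_ia_j$, and $a'_ia'_j$ are the \emph{chords} of $C_i$, $A_{ij}$, and $A'_{ij}$, respectively. The anchors are \emph{admissible} if they are pairwise distinct and no chord is contained in an edge of $X$. In this case, every $2$-face $\Phi$ that meets $zz'$ is divided by its chord into two polygons. We write $\Phi^-$ for the one that is disjoint from $zz'$.
\end{definition}

We would like to cut each such $\Phi$ along its chord. One hyperplane cannot do this, since the $2d-2$ anchors need not lie in a hyperplane. We use $d+1$ hyperplanes instead.

\begin{construction}\label{con:removal}
Given admissible anchors, \emph{removing the edge $zz'$} consists of the following steps.
\begin{enumerate}
\item Let $u$ be the midpoint of $zz'$. Perform the corner cut at $z'$ through $u,a'_1,\dots,a'_{d-1}$. Now $zu$ is an edge with simple endpoints, and the other neighbors of $u$ are $a'_1,\dots,a'_{d-1}$.
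\item Consider the hyperplane $\aff(u,a_1,\dots,a_{d-1})$, with $z$ beyond it. By Lemma \ref{lem:corner}, all vertices other than $z$, $u$, and the $a_i$ are beneath it. Rotate it about $\aff(a_1,\dots,a_{d-1})$ by a small angle, so that $u$ also lies beyond it while all these strict inequalities are kept. Cut with the rotated hyperplane. It meets each edge $ua'_i$ at an interior point $c_i$.
\item Let $m_{ij}=m_{ji}$ be the midpoint of $c_ic_j$. For $i=1,\dots,d-1$ in turn, perform the corner cut at $c_i$ through $a_i$, $a'_i$, and the $d-2$ points $m_{ij}$ with $j\neq i$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:removal}
Construction \ref{con:removal} is well defined and produces an edge-simple $d$-polytope $X'\subset X$ with the following properties.
\begin{enumerate}
\item The vertices of $X'$ are the vertices of $X$ other than $z$ and $z'$, the anchors, and the points $m_{ij}$. Every vertex of $X$ other than $z$, $z'$, and the anchors is beneath all the cutting hyperplanes.
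\item A $2$-face $\Phi$ of $X$ remains a face if it misses $zz'$, and it is replaced by $\Phi^-$ otherwise. All other $2$-faces of $X'$ are triangles, and their vertices are anchors or points $m_{ij}$.
\item All facets of $X$ survive, and there are $d+1$ additional facets. The last of them is a simplex.
\end{enumerate}
\end{theorem}
\begin{proof}
We follow the $2$-faces through the three steps.

\emph{Step 1.} The point $u$ lies on no edge other than $zz'$, and no chord $a'_ia'_j$ lies in an edge. So Lemma \ref{lem:corner} applies, and the cut is clean. It replaces $A'_{ij}$ by $(A'_{ij})^-$, cuts $C_i$ along $ua'_i$, and does not affect $A_{ij}$. The new $2$-faces are the triangles $a'_ia'_ja'_k$ and $ua'_ia'_j$.

\emph{Step 2.} The only vertices that can lie on the hyperplane are the $a_i$. No chord $a_ia_j$ is an edge, so the cut is clean. The vertices beyond the hyperplane are $z$ and $u$. Hence the vertices of the new facet are the $a_i$ and the $c_i$. Its $2$-faces are the sections of the $3$-faces that contain only $z$, only $u$, or both. These sections are, respectively, the triangles $a_ia_ja_k$, the triangles $c_ic_jc_k$, and the quadrilaterals $c_ia_ia_jc_j$.

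The cut replaces $A_{ij}$ by $A_{ij}^-$, and it turns the triangle $ua'_ia'_j$ into the quadrilateral $c_ia'_ia'_jc_j$. What remains of $C_i$ is the union of $C_i^-$ and the triangle $a_ic_ia'_i$. Each $c_i$ is an interior point of an edge that lay in $d-1$ facets, so it is a simple vertex. Its neighbors are $a_i$, $a'_i$, and the $c_j$ with $j\neq i$.

\emph{Step 3.} The $2$-faces that contain one of the $c_i$ are listed in the first row below.
\[
\begin{array}{l|cccc}
\text{before Step 3} & C_i^-\cup a_ic_ia'_i & c_ia_ia_jc_j & c_ia'_ia'_jc_j & c_ic_jc_k\\ \hline
\text{after Step 3} & C_i^- & m_{ij}a_ia_j & m_{ij}a'_ia'_j & m_{ij}m_{jk}m_{ik}
\end{array}
\]
When its turn comes, $c_i$ is still simple, because it was beneath the preceding hyperplanes of this step. The $d$ prescribed points still lie on its $d$ edges. Any two of these points lie in a $2$-face at $c_i$. In this $2$-face, the segment joining them separates $c_i$ from a point that has not been removed. Namely,
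\begin{itemize}
\item $a_ia'_i$ separates $c_i$ from the relative interior of $C_i^-$;
\item $a_im_{ij}$ separates $c_i$ from $a_j$, and $a'_im_{ij}$ separates $c_i$ from $a'_j$;
\item $m_{ij}m_{ik}$ separates $c_i$ from $m_{jk}$.
\end{itemize}
So no two of the prescribed points lie on a common edge, and Lemma \ref{lem:corner} applies. These cuts produce the second row of the table. Their new facets are simplices that contain none of the $c_j$, so they are not changed by the later cuts.

This proves parts (1) and (2). All $d+1$ cuts are clean, and each removes at most two vertices. Edge-simplicity and part (3) now follow from Lemma \ref{lem:clean}.
\end{proof}

\subsection{A criterion for $2$-simpliciality}
We next remove many edges, allowing neighboring ones to share anchors.

\begin{definition}\label{def:marked}
Let $Y$ be an edge-simple polytope, and let $\mathcal B$ be a nonempty set of pairwise disjoint edges of $Y$, all with simple endpoints. We call these edges \emph{bridges}. The \emph{marked points} of $Y$ are the vertices that lie on no bridge, together with the midpoints of the edges that join two different bridges.
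\end{definition}

An edge that meets a bridge, but is not itself a bridge, contains exactly one marked point. Thus the marked points provide anchors for every bridge.

\begin{theorem}\label{thm:criterion}
Assume that every $2$-face of $Y$ contains exactly three marked points. Then the bridges can be removed one after another, using the marked points as anchors. The result is a $2$-simplicial edge-simple polytope $Z\subset Y$ with a simplex facet. All facets of $Y$ survive, and $f_{d-1}(Z)=f_{d-1}(Y)+(d+1)|\mathcal B|$. The vertices of $Z$ are the marked points and $\binom{d-1}{2}|\mathcal B|$ additional points.
\end{theorem}
\begin{proof}
An edge of $Y$ contains at most two marked points. Hence the three marked points of a $2$-face $\Phi$ are not collinear, and they span a triangle $T_\Phi$. A bridge that meets $\Phi$ does so in a vertex or in an edge. Its two anchors in $\Phi$ are the first marked points that one reaches by walking from the bridge along the boundary of $\Phi$ in the two directions. Therefore its chord is a side of $T_\Phi$, and this side separates the bridge from the third vertex of $T_\Phi$.

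The anchors of a bridge $zz'$ are pairwise distinct. Indeed, if $a_i=a'_j$, then both endpoints of $e'_j$ lie in $C_i$. This forces $C_i$ to be the triangle $zz'a_i$, which has only one marked point.

We claim that the following statements hold after any number of bridges have been removed.
\begin{enumerate}
\item[(a)] The current polytope is edge-simple, and the endpoints of the remaining bridges have been beneath all hyperplanes used so far.
\item[(b)] Each $2$-face $\Phi$ of $Y$ has been cut exactly along the chords of the removed bridges that meet it. In particular, what remains of $\Phi$ contains $T_\Phi$.
\item[(c)] Every other $2$-face is a triangle disjoint from the remaining bridges.
\end{enumerate}
Assume (a)--(c), and consider a remaining bridge. By (a), it is still an edge with simple endpoints. By (b), its anchors still lie on the adjacent edges, some of which may have been shortened. By (b) and (c), each of its chords separates an endpoint of the bridge from the third vertex of some $T_\Phi$, within the current $2$-face. So no chord lies in an edge, and the anchors are admissible. No anchor is an endpoint of a bridge, and hence Theorem \ref{thm:removal} shows that (a)--(c) persist after this bridge is removed.

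Once all bridges are gone, each $\Phi$ has been reduced to $T_\Phi$. Thus $Z$ is $2$-simplicial. The remaining assertions follow from parts (1) and (3) of Theorem \ref{thm:removal}.
\end{proof}

\section{Applications: part I}
Let $Q$ be an arbitrary simple $d$-polytope. In this section we find inside $Q$ a polytope that satisfies the hypothesis of Theorem \ref{thm:criterion}. We first make the $2$-faces of $Q$ pairwise disjoint, and then shrink each of them to a point.

\subsection{Separating the $2$-faces}
The first step is the classical bitruncation (cf.\ the truncations of regular polytopes in \cite{Cox}). We verify that it can be carried out for any realization of $Q$.

\begin{construction}\label{con:bitruncation}
For an edge $E$ of $Q$, let $p_E$ be its midpoint. For a vertex $z$ of $Q$, let $h_z$ be the affine function that equals $-1$ at $z$ and vanishes at the midpoints of the $d$ edges at $z$. For a sufficiently small $\delta>0$, put
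\[B=\{x\in Q: h_z(x)\geq\delta \text{ for all vertices } z \text{ of } Q\}.\]
We call the sets $G\cap B$, where $G$ is a $2$-face of $Q$, the \emph{principal faces} of $B$.
\end{construction}

\begin{lemma}\label{lem:bitruncation}
The polytope $B$ is a simple $d$-polytope with $\binom d2f_0(Q)$ vertices. Its facets are given by the facets of $Q$ and by the inequalities $h_z\geq\delta$. The principal faces are pairwise disjoint $2$-faces that cover all the vertices of $B$. Every other $2$-face of $B$ meets exactly three principal faces.
\end{lemma}
\begin{proof}
Let $R$ be the polytope obtained for $\delta=0$. It results from $Q$ by successive corner cuts through the midpoints of the edges. By Lemma \ref{lem:corner}, it is a $d$-polytope whose vertices are the points $p_E$, and $h_z(p_E)>0$ whenever $z\notin E$.

Fix an edge $E=zz'$. Let $\lambda_1,\dots,\lambda_{d-1}\geq 0$ be affine inequalities that define the facets of $Q$ containing $E$. The inequalities of $R$ that are tight at $p_E$ are these and $h_z,h_{z'}\geq 0$. The function $h_z+h_{z'}$ vanishes on $E$, so
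\begin{equation}\label{eq:relation}
h_z+h_{z'}=\gamma_1\lambda_1+\dots+\gamma_{d-1}\lambda_{d-1}
\end{equation}
for some numbers $\gamma_j$. Let $G_j\supset E$ be the $2$-face on which all the $\lambda_k$ except $\lambda_j$ vanish. Evaluating \eqref{eq:relation} at the midpoint of the other edge of $G_j$ at $z$ shows that $\gamma_j>0$.

Suppose that $d$ given inequalities with independent normals are tight at a vertex of $B$ for arbitrarily small $\delta$. In the limit, they are tight at a vertex of $R$. Hence, for small $\delta$, every vertex of $B$ is a vertex of one of the local systems
\[\lambda_1,\dots,\lambda_{d-1}\geq0,\qquad h_z\geq\delta,\qquad h_{z'}\geq\delta.\]
By \eqref{eq:relation}, the $\lambda_j$ cannot all vanish at a solution of this system. So its vertices are the $d-1$ points at which $h_z=h_{z'}=\delta$ and exactly one $\lambda_j$ is positive. These points are close to $p_E$, and so they satisfy all the other inequalities of $B$ strictly.

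We conclude that $B$ has one vertex $[E,G]$ for each pair of an edge $E=zz'$ and a $2$-face $G\supset E$. There are $(d-1)f_1(Q)=\binom d2f_0(Q)$ such pairs. Exactly $d$ inequalities are tight at $[E,G]$: those of the $d-2$ facets of $Q$ containing $G$, and $h_z,h_{z'}\geq\delta$. Thus $B$ is simple, and each of our inequalities defines a facet.

The $2$-faces through $[E,G]$ are obtained by omitting two of these $d$ facets. There are three cases.
\begin{enumerate}
\item We omit the facets of $h_z$ and $h_{z'}$. This gives the principal face $G\cap B$, whose vertices are the $[E',G]$ with $E'\subset G$.
\item We omit the facet of $h_{z'}$ (say) and one facet of $Q$. The remaining facets of $Q$ meet in a $3$-face $C\supset G$. We obtain the hexagon on the vertices $[E',G']$ with $z\in E'\subset G'\subset C$.
\item We omit two facets of $Q$. The remaining ones meet in a $4$-face $D\supset G$, where $D=Q$ if $d=4$. We obtain the triangle on the vertices $[E,G']$ with $E\subset G'\subset D$.
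\end{enumerate}
Since $Q$ is simple, exactly three $2$-faces $G'$ occur in each of the last two cases.
\end{proof}

\subsection{Shrinking the principal faces to points}
Fix a principal face $G$ of $B$. Let $z_1,\dots,z_m$ be its vertices in cyclic order, with indices taken modulo $m$. Let $\lambda_1,\dots,\lambda_{d-2}\geq0$ define the facets of $B$ that contain $G$, and let $\mu_i\geq 0$ define the one remaining facet that contains the edge $z_iz_{i+1}$. The function $\lambda=\lambda_1+\dots+\lambda_{d-2}$ is nonnegative on $B$ and vanishes there exactly on $G$. For $1\leq k\leq d-2$, let $e_{i,k}$ be the edge at $z_i$ on which $\lambda_k$ is not identically zero. Similarly, let $S_{i,k}$ be the $2$-face containing $z_iz_{i+1}$ on which $\lambda_k$ is not identically zero.

\begin{construction}\label{con:roof}
Let $q_i$ be the midpoint of $z_iz_{i+1}$, and let $v$ be the barycenter of $q_1,\dots,q_m$. Let $\ell_i$ be the affine function on $\aff(G)$ with $\ell_i(v)=0$ and $\ell_i(q_{i-1})=\ell_i(q_i)=1$. Extend it to $\R^d$ by composing with a fixed affine projection $\pi:\R^d\to\aff(G)$. For a sufficiently small $\eta>0$, impose on $B$ the inequalities
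\[\rho_i:=\lambda-\eta\ell_i\geq0\qquad(1\leq i\leq m).\]
Do this for every principal face $G$, and denote the resulting $d$-polytope by $Y$.
\end{construction}

For small $\eta$, the inequalities attached to $G$ are strict on $B$ outside a small neighborhood of $G$. The principal faces are disjoint, so we can study them one at a time.

\begin{lemma}\label{lem:roof}
In $Y$, the vertices of $G$ are replaced by the point $v$, one point $x_{i,k}$ in the relative interior of each $e_{i,k}$, and one point $y_{i,k}$ in the relative interior of each $S_{i,k}$. The tight inequalities at these vertices are as follows:
\[
\begin{array}{l|l}
v & \text{all } \lambda_j \text{ and all } \rho_i\\
x_{i,k} & \lambda_j\ (j\neq k),\ \ \mu_{i-1},\ \mu_i,\ \ \rho_i\\
y_{i,k} & \lambda_j\ (j\neq k),\ \ \mu_i,\ \ \rho_i,\ \rho_{i+1}.
\end{array}
\]
\end{lemma}
\begin{proof}
Put $\ell=\max_i\ell_i$. On $\aff(G)$, this is the gauge function of the polygon $\conv(q_1,\dots,q_m)$ with center $v$. Thus $\ell(p)\geq0$, with equality only if $\pi(p)=v$. If $\pi(p)\neq v$, then the maximum is attained by a single $\ell_i$, unless $\pi(p)$ lies on the ray from $v$ through some $q_i$. On this ray it is attained exactly by $\ell_i$ and $\ell_{i+1}$. At $z_i$ it is attained only by $\ell_i$. In particular, $Y\cap G=\{v\}$, so $v$ is a vertex of $Y$ and the $z_i$ have been cut off.

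Let $p\neq v$ be a vertex of $Y$ at which some $\rho_i$ vanishes. Then $p\notin G$ and $\lambda(p)=\eta\ell(p)>0$. Hence at most two of the $\rho_i$ vanish at $p$. Let $\Phi$ be the smallest face of $B$ that contains $p$. Since $p$ is a vertex, $\dim\Phi$ is at most the number of the $\rho_i$ that vanish at $p$. Moreover, $\lambda(p)=O(\eta)$. So for small $\eta$, the face $\Phi$ meets $G$ and $p$ is close to $\Phi\cap G$. This leaves two cases.

If $\Phi$ is an edge, then $\Phi=e_{i,k}$ for some $i$ and $k$. The point $p$ is close to $z_i$, and only $\rho_i$ vanishes at $p$. If $\Phi$ is a $2$-face, then two functions $\rho_i$ and $\rho_{i+1}$ vanish at $p$, and $\pi(p)$ lies on the ray through $q_i$. This ray meets the boundary of $G$ only at $q_i$. Therefore $q_i\in\Phi$, and $\Phi=S_{i,k}$ for some $k$.

Conversely, $\rho_i$ is negative at $z_i$ and positive at the other endpoint of $e_{i,k}$. It thus vanishes at a unique point $x_{i,k}$ of this edge, and this point is close to $z_i$. Next, $\ell_i-\ell_{i+1}$ changes sign on the edge $z_iz_{i+1}$ at $q_i$. Hence $\lambda$ and $\ell_i-\ell_{i+1}$ are affine coordinates on $\aff(S_{i,k})$ with origin $q_i$. For small $\eta$, the equations $\rho_i=\rho_{i+1}=0$ have a unique solution $y_{i,k}$ in this plane. It is close to $q_i$ and has $\lambda>0$, so it lies in the relative interior of $S_{i,k}$. At both $x_{i,k}$ and $y_{i,k}$, the inequalities not listed in the table are strict.
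\end{proof}

An edge of $B$ that lies in no principal face joins two different principal faces. What remains of it in $Y$ is an edge whose endpoints are both of the form $x_{i,k}$. We take these edges of $Y$ as the bridges. Every vertex $x_{i,k}$ lies on exactly one bridge, and no other vertex lies on a bridge.

\begin{lemma}\label{lem:three}
The polytope $Y$ is edge-simple, and the endpoints of the bridges are simple. Every $2$-face of $Y$ contains exactly three marked points.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:roof}, exactly $d$ inequalities are tight at each $x_{i,k}$ and each $y_{i,k}$. So these vertices are simple, and all our inequalities define facets of $Y$. An edge at $v$ lies in a facet of some $\rho_i$, so its other endpoint is one of these simple vertices. Every edge thus has a simple endpoint, and $Y$ is edge-simple.

The neighbors of $x_{i,k}$ are the other endpoint of its bridge, the vertices $y_{i-1,k}$ and $y_{i,k}$, and the vertices $x_{i,l}$ with $l\neq k$. The marked points attached to $G$ are therefore $v$, the vertices $y_{i,k}$, and the midpoints $w_{i,kl}$ of the edges $x_{i,k}x_{i,l}$.

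First consider a $2$-face of $Y$ that lies in the facet of some $\rho_i$. It contains a simple vertex. So it is obtained by omitting two inequalities from the second or third row of the table in Lemma \ref{lem:roof}, while keeping at least one $\rho_i$. This gives the following complete list, in which $k,l,r$ are distinct and $j\in\{i-1,i\}$.
\[
\begin{array}{l|l}
\text{$2$-face} & \text{marked points}\\ \hline
v\;y_{i-1,k}\;x_{i,k}\;y_{i,k} & v,\ y_{i-1,k},\ y_{i,k}\\
x_{i,k}\;x_{i,l}\;y_{j,l}\;y_{j,k} & w_{i,kl},\ y_{j,k},\ y_{j,l}\\
x_{i,k}\;x_{i,l}\;x_{i,r} & w_{i,kl},\ w_{i,lr},\ w_{i,kr}\\
y_{i,k}\;y_{i,l}\;y_{i,r} & \text{its three vertices}\\
v\;y_{i,k}\;y_{i,l} & \text{its three vertices}
\end{array}
\]

Every other $2$-face of $Y$ has the form $\Phi\cap Y$, where $\Phi$ is a non-principal $2$-face of $B$. Suppose that $\Phi$ meets the principal face $G$. If $\Phi\cap G$ is a vertex $z_i$, then $\Phi$ is spanned by two edges $e_{i,k}$ and $e_{i,l}$. In $\Phi\cap Y$, the vertex $z_i$ is replaced by the edge $x_{i,k}x_{i,l}$, which carries the one marked point $w_{i,kl}$. If $\Phi\cap G$ is an edge, then $\Phi=S_{i,k}$ for some $i$ and $k$. This edge is replaced by the path $x_{i,k}\,y_{i,k}\,x_{i+1,k}$, which carries the one marked point $y_{i,k}$. The rest of the boundary of $\Phi\cap Y$ consists of bridges. Hence $\Phi\cap Y$ has one marked point for each principal face that $\Phi$ meets. By Lemma \ref{lem:bitruncation}, there are three of them.
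\end{proof}

\subsection{The density theorem}
In what follows, $K_d$ denotes a constant that depends only on $d$.

\begin{theorem}\label{thm:simple}
Every simple $d$-polytope $Q$ contains a $2$-simplicial $(d-2)$-simple $d$-polytope $Z$ with the following properties.
\begin{enumerate}
\item $Z$ has a vertex in the relative interior of every $2$-face of $Q$.
\item Every facet of $Q$ contains a facet of $Z$, and $Z$ has a simplex facet.
\item $Z$ has at most $K_df_0(Q)$ faces. Moreover,
\[f_0(Z)=f_2(Q)+\frac d2\binom d2\binom{d-1}2f_0(Q),\qquad f_{d-1}(Z)=f_{d-1}(Q)+\left(1+\binom d2^2\right)f_0(Q).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Constructions \ref{con:bitruncation} and \ref{con:roof} to $Q$. By Lemma \ref{lem:three}, the resulting polytope $Y$ satisfies the hypothesis of Theorem \ref{thm:criterion}. Let $Z$ be the polytope provided by that theorem. The points $v$ are marked, so they are vertices of $Z$; this gives (1). No facet is lost at any stage, which gives (2).

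Put $N=f_0(B)=\binom d2f_0(Q)$. The polytope $Y$ has $f_{d-1}(Q)+f_0(Q)+N$ facets and $(d-2)N/2$ bridges. The number of its marked points is
\[f_2(Q)+(d-2)N+\binom{d-2}2N=f_2(Q)+\binom{d-1}2N.\]
The two formulas in (3) now follow from Theorem \ref{thm:criterion}. Finally, $Y$ has $2(d-2)N$ simple vertices of the types $x_{i,k}$ and $y_{i,k}$, and every edge contains one of them. Each edge removal adds a number of edges that is bounded in terms of $d$. Since every edge of $Z$ lies in $2^{d-1}$ faces, the total number of faces is at most $K_df_0(Q)$ for a suitable $K_d$.
\end{proof}

\begin{remark}
For $d=4$, the Euler relation gives $f_2(Q)=f_0(Q)+f_3(Q)$. The formulas in (3) then become $f_0(Z)=f_3(Z)=37f_0(Q)+f_3(Q)$. This agrees with the fact that the $f$-vector of a $2$-simplicial $2$-simple $4$-polytope is symmetric.
\end{remark}

We can now prove our main result.

\begin{theorem}\label{thm:main}
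Let $d\geq4$, let $P$ be a $d$-polytope, and let $\epsilon>0$. Then there are $d$-polytopes $P^-\subset P\subset P^+$, each within Hausdorff distance $\epsilon$ of $P$ and each with at most $K_d\,\fl(P)$ faces, such that
\begin{enumerate}
\item $P^-$ is $2$-simplicial and $(d-2)$-simple, and it has a simplex facet;
\item $P^+$ is $(d-2)$-simplicial and $2$-simple, and every vertex of $P$ is a vertex of $P^+$.
\end{enumerate}
In particular, both of these classes of polytopes are dense in the space of convex bodies in $\R^d$.
\end{theorem}
\begin{proof}
Truncate all the vertices of $P$, then what remains of its edges, and so on up to its $(d-2)$-faces, making all the cuts sufficiently shallow. This is dual to realizing the barycentric subdivision of the boundary of a polytope by stellar subdivisions \cite{ES}. The result is a simple polytope $Q\subset P$ with $\fl(P)$ vertices and with one facet for each nonempty proper face of $P$. We may assume that for each vertex $p$ of $P$, the corresponding facet of $Q$ lies within distance $\epsilon$ of $p$.

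Let $P^-$ be the polytope obtained from $Q$ by Theorem \ref{thm:simple}. It is contained in $P$, and it meets every facet of $Q$. So every vertex of $P$ is within distance $\epsilon$ of $P^-$. By convexity, $\dH(P,P^-)\leq\epsilon$. Note also that every facet of $P$ contains a facet of $P^-$.

To obtain $P^+$, place the origin in the interior of $P$. Apply the first part to $P^*$, with a sufficiently small value in place of $\epsilon$, and take the polar. Here we use that $\fl(P^*)=\fl(P)$ and that polarity is continuous. The last statement follows because polytopes are dense among convex bodies.
\end{proof}

\section{Applications: part II}
\subsection{The rate of approximation}
The bound on the number of faces in Theorem \ref{thm:main} does not involve $\epsilon$. We can therefore transfer known estimates for arbitrary polytopes to our two classes.

We use the following theorem of Arya, Arya, da Fonseca, and Mount \cite[Theorem 1.1]{AAFM}. For fixed $d$ and all sufficiently small $\epsilon>0$, every convex body of unit diameter in $\R^d$ is within Hausdorff distance $\epsilon$ of a polytope with $O(\epsilon^{-(d-1)/2})$ faces in total. Neither the threshold for $\epsilon$ nor the implied constant depends on the body.

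\begin{theorem}\label{thm:rate}
Let $\epsilon>0$ be sufficiently small.
\begin{enumerate}
\item Every convex body of unit diameter in $\R^4$ is within distance $\epsilon$ of a $2$-simplicial $2$-simple $4$-polytope with $O(\epsilon^{-3/2})$ faces.
\item Fix $d\geq4$. The smallest number of faces of a $(d-2)$-simplicial $2$-simple $d$-polytope within distance $\epsilon$ of the unit ball is $\Theta(\epsilon^{-(d-1)/2})$. The same holds for the smallest number of vertices, and for $2$-simplicial $(d-2)$-simple polytopes.
\end{enumerate}
\end{theorem}
\begin{proof}
A $3$-polytope $F$ has $4f_1(F)\leq 12f_2(F)$ flags. Summing over the facets of a $4$-polytope $P$ gives $\fl(P)\leq24f_2(P)$. Part (1) follows by applying Theorem \ref{thm:main} to the polytope from \cite{AAFM}, with $\epsilon/2$ in place of $\epsilon$ in both results. (If that polytope is not full-dimensional, first add at most four points of the body to it as apexes of pyramids.)

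For part (2), put $\theta=\sqrt\epsilon$, and let $P$ be the convex hull of a maximal $\theta$-separated subset of the unit sphere. Then $P$ has $O(\theta^{-(d-1)})$ vertices. Every unit vector is within distance $\theta$ of a vertex, so $P$ contains the ball of radius $1-\theta^2/2$ about the origin. It follows that the vertices of any facet are within distance $\theta$ of its unit normal. Hence each vertex shares a facet with boundedly many other vertices, and so it lies in boundedly many flags. Thus $\fl(P)=O(\epsilon^{-(d-1)/2})$, and Theorem \ref{thm:main} gives the upper bounds.

The lower bound is classical and holds for every polytope within distance $\epsilon\leq 1$ of the unit ball. For each unit vector $\xi$, such a polytope has a vertex $p$ with $\langle p,\xi\rangle\geq1-\epsilon$ and $|p|\leq1+\epsilon$. Then $|p-\xi|^2\leq5\epsilon$. Covering the sphere by balls of radius $\sqrt{5\epsilon}$ requires $\Omega(\epsilon^{-(d-1)/2})$ of them.
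\end{proof}

\subsection{Self-dual polytopes}
A polytope is \emph{self-dual} if its face lattice is isomorphic to that of its polar. Let $Z$ be a $2$-simplicial $2$-simple $4$-polytope with a simplex facet $F$. Then $Z^*$ has a simple vertex $F^*$, and duality matches the neighbors of $F^*$ with the vertices of $F$. Novik and Zheng proved that the merge of $Z$ and $Z^*$ along $F$ and $F^*$, taken with this matching, is a self-dual $2$-simplicial $2$-simple $4$-polytope \cite[Theorem 4.6 and Proposition 5.3]{NZ}. We recall their definition in the proof below, where we check that the merge can be made arbitrarily close to $Z$.

\begin{theorem}\label{thm:selfdual}
The self-dual $2$-simplicial $2$-simple $4$-polytopes are dense in the space of convex bodies in $\R^4$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to approximate a polytope $Z$ as above. Let $C\subset\R^5$ be the cone over $Z\times\{1\}$. Let $t_0\geq0$ be a linear inequality that defines the facet of $C$ over $F$, and let $t_1,\dots,t_4\geq0$ define the four adjacent facets. The functions $t_0,\dots,t_4$ are linear coordinates on $\R^5$. In these coordinates, the cone over $F$ is spanned by the last four positive axes.

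Let $D$ be a linear image of the cone over $Z^*$, placed as follows. The ray of $F^*$ is the positive $t_0$-axis, and the rays of its neighbors are the matching rays of $F$. Then $t_1,\dots,t_4\geq0$ on $D$. Put $D^-=D\cap\{t_0\leq0\}$. In terms of cones, \cite[Definition 4.1]{NZ} says that the merge is the polytope whose cone is $C\cup D^-$.

For $\tau>0$, let $L_\tau$ be the linear map that multiplies $t_0$ by $\tau$ and fixes $t_1,\dots,t_4$. The cone $L_\tau D$ is placed in the same way as $D$. Hence $C\cup L_\tau D^-$ is also the cone over a merge of $Z$ and $Z^*$. The cone $D$ is pointed and contains the positive $t_0$-axis, so it does not contain the negative one. Therefore $(t_1,\dots,t_4)\neq0$ on every ray of $D^-$. As $\tau\to0$, each of the finitely many extreme rays of $L_\tau D^-$ thus converges to a ray in the cone over $F$. For small $\tau$, the section of $C\cup L_\tau D^-$ by $\R^4\times\{1\}$ is then a self-dual $2$-simplicial $2$-simple polytope, and these sections converge to $Z\times\{1\}$.
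\end{proof}

Theorem \ref{thm:main} shows that $k$-simplicial $h$-simple $d$-polytopes are dense whenever $k+h\leq d$ and $\min\{k,h\}\leq2$. The edge removal operation creates octahedral $3$-faces, and so it cannot be used as it stands when $\min\{k,h\}\geq 3$. We end with the first case that remains open.

\begin{question}
Are the $3$-simplicial $3$-simple $6$-polytopes dense in the space of convex bodies in $\R^6$?
\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{AAFM} R.~Arya, S.~Arya, G.~D.~da Fonseca, and D.~M.~Mount. Optimal bound on the combinatorial complexity of approximating polytopes. \emph{ACM Trans. Algorithms}, 18, 2022. arXiv:1910.14459.

\bibitem{Cox} H.~S.~M.~Coxeter. \emph{Regular Polytopes}. Dover, third edition, 1973.

\bibitem{EKZ} D.~Eppstein, G.~Kuperberg, and G.~M.~Ziegler. Fat $4$-polytopes and fatter $3$-spheres. In \emph{Discrete Geometry}, pages 239--265. Marcel Dekker, 2003.

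\bibitem{ES} G.~Ewald and G.~C.~Shephard. Stellar subdivisions of boundary complexes of convex polytopes. \emph{Math. Ann.}, 210:7--16, 1974.

\bibitem{Gru} B.~Gr\"unbaum. \emph{Convex Polytopes}. Springer, second edition, 2003.

\bibitem{Kalai} G.~Kalai. Polytope skeletons and paths. In \emph{Handbook of Discrete and Computational Geometry}, Chapter 19. CRC Press, third edition, 2017.

\bibitem{NZ} I.~Novik and H.~Zheng. The merging operation and $(d-i)$-simplicial $i$-simple $d$-polytopes. arXiv:2305.01829, version of May 2023.

\bibitem{Paff} A.~Paffenholz. New polytopes from products. \emph{J. Combin. Theory Ser. A}, 113:1396--1418, 2006.

\bibitem{PW} A.~Paffenholz and A.~Werner. Constructions for $4$-polytopes and the cone of flag vectors. In \emph{Algebraic and Geometric Combinatorics}, Contemp. Math. 423, pages 283--303. Amer. Math. Soc., 2006.

\bibitem{PZ} A.~Paffenholz and G.~M.~Ziegler. The $E_t$-construction for lattices, spheres and polytopes. \emph{Discrete Comput. Geom.}, 32:601--621, 2004. arXiv:math/0304492.

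\bibitem{Zie} G.~M.~Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}
}

\end{document}
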